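\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Nefness of arbitrary exterior powers of the tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
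\maketitle

\begin{abstract}
Let $X$ be a rationally connected projective manifold of dimension $n\ge 2r+\lfloor (r-3)^2/4\rfloor$ such that $\bigwedge^rT_X$ is nef. We prove that either all Mori contractions of $X$ are smooth with homogeneous fibres, or $X$ is a split $G/P$-bundle over a Fano manifold of Picard rank one, subject to an explicit inequality. The inequality is also sufficient when the base is embedded by its ample generator and contains a line. The main tool is a sharp splitting criterion for principal bundles on any Fano manifold of Picard rank one and large pseudoindex.
\end{abstract}

\section{Introduction}

The positivity of the tangent bundle of a smooth projective variety $X$ of dimension $n$ can be weakened in two directions. One may pass from ample to strictly nef and then to nef bundles, and one may replace $T_X$ by $\bigwedge^rT_X$ for larger and larger $r$. For $r=n$, all Fano manifolds are allowed. When $r$ is small compared to $n$, one hopes for a classification.

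For $r=1$, ampleness and strict nefness characterize $\P^n$ \cite{Mori,LOY}. Campana and Peternell conjectured that a Fano manifold with nef tangent bundle is rational homogeneous \cite{CP91}, and a proof has just been given by Jiang and Li \cite{JL}.

For $r=2$, strict nefness characterizes projective spaces and quadrics \cite{LOY}. For $r=3$ and $r=4$, Gachet \cite{Gac} lists the manifolds of dimension $n>r$ and Picard rank at least two with strictly nef $\bigwedge^rT_X$. In these results, strict nefness is used through the fact that \emph{all} rational curves have large anticanonical degree.

This fails for nef exterior powers, and less is known about them. The cases $r=2,3$ are studied by Campana and Peternell \cite{CP92}, Yasutake \cite{Yas}, Schmitz \cite{Sch} and Watanabe \cite{Wat21,Wat23}. For any $r<n$, Watanabe \cite{Wat22}, building on \cite[Theorem 1.2]{Gac}, shows that a finite \'etale cover of $X$ is a locally trivial Fano fibration over an abelian variety. This leaves the following problem.

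\medskip
\noindent\textbf{Question.} Given $r$, which rationally connected manifolds have nef $\bigwedge^rT_X$?
\medskip

Let us call \emph{homogeneous fibration} a smooth projective morphism whose fibres are rational homogeneous. We write $\iota(Z)$ for the pseudoindex of a Fano manifold $Z$. Our starting point holds in every dimension and follows rather directly from \cite{JL,OAI}.

\begin{theorem}\label{thm-structure}
Let $X$ be a rationally connected projective manifold of dimension $n$ such that $\bigwedge^rT_X$ is nef for some $1\le r<n$. There is a smooth morphism $\pi:X\to Z$ with connected fibres such that:
\begin{itemize}
\item[(a)] $\pi$ contracts every rational curve $C$ with $-K_X\cdot C\le n-r$;
\item[(b)] every Mori contraction of a fibre of $\pi$ is a homogeneous fibration;
\item[(c)] $Z$ is a point, or a Fano manifold with $\iota(Z)\ge n-r+1$.
\end{itemize}
If some Mori contraction of $X$ is not a homogeneous fibration, then $\rho(X)\le r$.
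\end{theorem}

The main result determines $\pi$ completely when $n$ is large. Let $F=G/P$ be a rational homogeneous space, possibly a point, with $G=\Aut^0(F)$. Fix a maximal torus and a Borel subgroup $T\subset B\subset P$, and let $\Psi$ be the set of roots of the unipotent radical of $P$. For a dominant cocharacter $\lambda:\C^*\to T$, set
\[ c(\lambda)=\sum_{\alpha\in\Psi}\langle\alpha,\lambda\rangle. \]
Let $Z$ be a Fano manifold of Picard rank one with ample generator $\O_Z(1)$. Let $E_\lambda$ be the principal $G$-bundle induced from $\O_Z(1)$ by $\lambda$. We define the \emph{split bundle}
\[ Z\times^\lambda F=E_\lambda/P. \]
For $F=\P^f$, these are the varieties
\[ \P_Z(a_1,\dots,a_f):=\P\big(\O_Z\oplus\O_Z(a_1)\oplus\dots\oplus\O_Z(a_f)\big),\qquad a_i\ge0, \]
and $c(\lambda)=\sum a_i$. Finally, set $k(Z)=\dim Z+1-\iota(Z)$.

\begin{theorem}\label{thm-main}
Let $r\ge2$, and let $X$ be a rationally connected projective manifold of dimension
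\begin{equation}\tag{$\ast$}\label{eq-range}
n\ge 2r+\left\lfloor\frac{(r-3)^2}{4}\right\rfloor
\end{equation}
such that $\bigwedge^rT_X$ is nef. Then one of the following holds.
\begin{itemize}
\item[(i)] Every Mori contraction of $X$ is a homogeneous fibration.
\item[(ii)] $X\simeq Z\times^\lambda F$, where $Z$ is a Fano manifold of Picard rank one, $F$ is rational homogeneous, and
\begin{equation}\tag{$\ast\ast$}\label{eq-main}
k(Z)+\dim F+c(\lambda)\le r.
\end{equation}
\end{itemize}
\end{theorem}

In particular, (ii) holds as soon as $X$ has a birational Mori contraction, or one that is not smooth. For a given $r$, only finitely many pairs $(F,\lambda)$ occur, independently of $n$. The following converse shows that \eqref{eq-main} is the right condition.

\begin{proposition}\label{prop-converse}
Let $X=Z\times^\lambda F$. Suppose that $\O_Z(1)$ is very ample and that $Z$ contains a line. If $1\le r\le\dim X$ satisfies \eqref{eq-main}, then $\bigwedge^rT_X$ is nef.
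\end{proposition}

For toric varieties, we obtain a complete answer.

\begin{corollary}\label{cor-toric}
Let $r\ge2$, and let $X$ be a smooth projective toric variety whose dimension satisfies \eqref{eq-range}. Then $\bigwedge^rT_X$ is nef if and only if $X$ is a product of projective spaces, or a fibre product over some $\P^m$ of bundles $\P_{\P^m}(a_{i1},\dots,a_{if_i})$ with $\sum_{i,j}(a_{ij}+1)\le r$.
\end{corollary}

For the exterior powers considered in \cite{Gac}, the list is as follows. For its first two rows, compare \cite{Yas,Wat21,Wat23}.

\begin{corollary}\label{cor-four}
Let $2\le r\le4$. Let $X$ be a rationally connected projective manifold of dimension at least $2r$ with nef $\bigwedge^rT_X$, having a Mori contraction that is not a homogeneous fibration. Then, for some $s\le r$, it is the product of a rational homogeneous space of dimension at most $r-s$ and of a variety in row $s$ below. Here $Z_s$ stands for a Fano manifold of Picard rank one with $k(Z_s)=s$.
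\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l}
$s=2$ & $Z_2$;\quad $\P_{\P^m}(1)$\\ \hline
$s=3$ & $Z_3$;\quad $\P_{\P^m}(2)$;\quad $\P_{\P^m}(0,1)$;\quad $\P_{Q^m}(1)$\\ \hline
$s=4$ & $Z_4$;\quad $\P_{\P^m}(3)$;\quad $\P_{\P^m}(0,2)$;\quad $\P_{\P^m}(1,1)$;\quad $\P_{\P^m}(0,0,1)$;\\
 & $\P_{\P^m}(1)\times_{\P^m}\P_{\P^m}(1)$;\quad $\P_{Q^m}(2)$;\quad $\P_{Q^m}(0,1)$;\quad $\P_{Z_2}(1)$
\end{tabular}
\end{center}
\end{corollary}

Let us say what is left open. We do not classify the manifolds in (i), which is a condition independent of $r$. It cannot be replaced by homogeneity of $X$: Ottaviani's sevenfold, whose tangent bundle is not nef \cite{Kan19}, has nef $\bigwedge^3T_X$ (Example \ref{ex-ott}). As in \cite{Gac}, we do not classify the bases $Z$ of Picard rank one. Finally, Theorem \ref{thm-main} fails for $n=2r-4$ (Example \ref{ex-cubic}), but we do not know whether the quadratic term in \eqref{eq-range} is needed.

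The difficulty in Theorem \ref{thm-main} is to split a bundle over a manifold $Z$ of which only the pseudoindex is known. This is done by the next result, whose proof does not use \cite{JL,OAI}.

\begin{theorem}\label{thm-split}
Let $Z$ be a Fano manifold of dimension $m$ and Picard rank one, covered by rational curves of anticanonical degree $d<2\iota(Z)$. Let $G$ be a connected semisimple group and $E$ a principal $G$-bundle on $Z$. Suppose that
\[ h^0\big(\P^1,(u^*\ad E)(-1)\big)\le\max(0,\,2d-m-4) \]
for every $u:\P^1\to Z$ of anticanonical degree $d$. Then $E$ is induced from $\O_Z(1)$ by a cocharacter of $G$.
\end{theorem}

The bound is sharp both for projective spaces and for Grassmannians of lines (Remark \ref{rem-sharp}). Over $\P^m$, statements of this type underlie the Babylonian tower theorems of Barth and Van de Ven, Tyurin, and Sato \cite{BV,Tyu,Sat}, from which we borrow the idea of looking at the most unbalanced lines through a point. For principal bundles on $\P^m$, see \cite{BCT}. On other Fano manifolds, Andreatta and Wi\'sniewski \cite{AW} treat bundles that are balanced on all curves of an unsplit covering family. Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS12,MOS20} treat uniform bundles, under assumptions on the variety of curves through a point.

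Here we assume neither uniformity, nor anything about that variety, whose tangent map may fail to be injective. Instead, we construct on it a semiample line bundle whose class comes from $H^4(Z,\Q)$. We then prove that this line bundle is numerically trivial by intersecting cones of rational curves at their common vertex in $Z$.

\bigskip
\noindent\textbf{Conventions.} The ground field is $\C$. A Mori contraction is the contraction of one extremal ray. The \emph{degree} of a curve is its anticanonical degree. A \emph{family} of rational curves is an irreducible component of the space $\mathrm{RatCurves}^n(X)$ of \cite{Kol}, and it is \emph{unsplit} if it is proper. A non-constant morphism $u:\P^1\to X$ is \emph{free} if $u^*T_X$ is nef. As in \cite{JL}, a family is \emph{beautiful} if it is unsplit and all its members are free. Such a family covers $X$.

\section{First lemmas}

Nefness is used only through the next lemma and through Theorem \ref{thm-known}(a). The lemma goes back to \cite[Lemma 1.3]{CP92}; see also \cite{Wat22}.

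\begin{lemma}\label{lem-nonfree}
Let $X$ be a projective manifold of dimension $n$ with $\bigwedge^rT_X$ nef, where $1\le r<n$. Let $u:\P^1\to X$ be non-constant and not free. Then $u^*T_X$ has degree at least $n-r+1$, and it has at least $n-r+1$ summands of positive degree.
\end{lemma}

\begin{proof}
Let $a_1\le\dots\le a_n$ be the splitting type. Since $a_1<0$ and $a_1+\dots+a_r\ge0$, we have $a_r\ge1$. The differential of $u$ gives $a_n\ge2$. So the degree is at least $0+(n-r-1)+2$.
\end{proof}

\begin{lemma}\label{lem-fibre}
Let $F$ be a fibre of a smooth morphism $X\to Z$ of projective manifolds, and let $u:\P^1\to F$ be non-constant. Then $u$ is free in $F$ if and only if it is free in $X$. Moreover, $u^*T_X$ has at most $\dim F$ summands of positive degree.
\end{lemma}

\begin{proof}
The quotient $u^*T_X/u^*T_F$ is trivial. Hence $H^1(u^*T_F(-1))\simeq H^1(u^*T_X(-1))$, and the positive summands of $u^*T_X$ lie in $u^*T_F$.
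\end{proof}

We rely on the following results. Items (b), (c) and (d) come from recent preprints.

\begin{theorem}\label{thm-known}
Let $X$ be a projective manifold of dimension $n>0$.
\begin{itemize}
\item[(a)] \textup{\cite[Theorem 1.2]{Gac}, \cite[Proposition 1.4]{Wat22}} If $X$ is rationally connected and $\bigwedge^rT_X$ is nef for some $1\le r<n$, then $X$ is Fano.
\item[(b)] \textup{\cite[Theorem 35.2]{JL}} If $\rho(X)=1$ and $X$ has a beautiful family, then $X$ is rational homogeneous.
\item[(c)] \textup{\cite[Theorem 37.1]{JL}} If $X$ is rationally connected and every non-constant morphism $\P^1\to X$ is free, then $X$ is rational homogeneous.
\item[(d)] \textup{\cite{OAI}} If $X$ is Fano, then $\rho(X)(\iota(X)-1)\le n$, with equality only for $(\P^{\iota(X)-1})^{\rho(X)}$.
\end{itemize}
\end{theorem}

The full strength of (d) serves only for the last sentence of Theorem \ref{thm-structure}. Theorem \ref{thm-main} needs just the case $2\iota(X)\ge n+2$, due to Wi\'sniewski and Occhetta \cite{Wis,Occ}.

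\section{Studying Mori contractions}

\subsection{Contractions defined by free curves}

Results like the two lemmas below appear in \cite{DPS,SW,Kan22} and in \cite[Section 36]{JL}. We prove the versions that we need.

\begin{lemma}\label{lem-quotient}
Let $\V_1,\dots,\V_l$ be beautiful families on a Fano manifold $X$. Call two points equivalent if they are joined by a chain of members of these families. Then the equivalence classes are the fibres of a smooth morphism $\pi:X\to Z$ onto a projective manifold. A vector bundle on a fibre $F$ is trivial if it is trivial on all members of the $\V_i$ contained in $F$.
\end{lemma}

\begin{proof}
Let $p_i:U_i\to\V_i$ be the universal family. By freeness, the evaluation $e_i:U_i\to X$ is smooth. It is projective, and its fibres are connected because $X$ is simply connected.

Let $\mathrm{Ch}_j$ parametrize chains of $jl$ two-pointed curves running $j$ times through $\V_1,\dots,\V_l$, where the two points on a curve may coincide. Let $s,t:\mathrm{Ch}_j\to X$ be the endpoints. The map $s$ is a composition of base changes of the $e_i$ and $p_i$, so it is smooth and projective with connected fibres. The images of $(s,t)$ form an increasing sequence of irreducible closed subsets of $X\times X$. For large $j$, which we now fix, the image is therefore the whole equivalence relation.

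Every class $t(s^{-1}(x))$ is irreducible. Its dimension is the numerical dimension on $s^{-1}(x)$ of the pullback by $t$ of an ample class, and so does not depend on $x$. By \cite[I.3.17, I.3.21]{Kol}, we obtain a morphism $X\to\mathrm{Chow}(X)$ whose fibres are the classes. Let $\pi:X\to Z$ be its Stein factorization.

Let $F$ be a class, with its reduced structure. As $e_i$ and $p_i$ are smooth, we have $e_i^{-1}(F)=p_i^{-1}(\V_i^F)$ as schemes, for a reduced subscheme $\V_i^F\subset\V_i$. It follows that the singular locus of $F$ is a union of equivalence classes. So it is empty, and $F$ is a rationally connected manifold.

Let $N$ be a vector bundle on $F$ that is trivial on the members of the $\V_i^F$. Each $e_i^*N$ descends to $\V_i^F$, so $t^*N$ is trivial on $s^{-1}(x)$ for $x\in F$. Thus $N$ and $N^*$ are nef, and $N$ is trivial on every rational curve. By \cite{BS}, it is trivial.

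This applies to the normal bundle $N_F$, whose pullback by $e_i$ comes from the normal bundle of $\V_i^F$. So $N_F$ is trivial and $H^1(F,N_F)=0$. The small deformations of $F$ are then the fibres of a proper submersion from an analytic neighbourhood of $F$ onto a ball. They are contracted by $\pi$, and by dimension they are fibres of $\pi$. The ball thus maps bijectively, hence isomorphically, onto an open subset of the normal variety $Z$. So $Z$ and $\pi$ are smooth.
\end{proof}

Note that $\V_i^F$ is irreducible, since $e_i^{-1}(F)$ is smooth and connected. By Lemma \ref{lem-fibre}, it is a beautiful family on the Fano manifold $F$. By \cite[IV.3.13.3]{Kol}, the classes of the $\V_i^F$ span $N_1(F)$.

\begin{lemma}\label{lem-connected}
If a Fano manifold $X$ is chain connected by finitely many beautiful families, then all its Mori contractions are homogeneous fibrations.
\end{lemma}

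\begin{proof}
Choose among these families a basis $\V_1,\dots,\V_\rho$ of $N_1(X)$. The quotient of $X$ by the $\V_i$ with $i\ne j$ is not a point, because they do not span $N_1(X)$. The pullback $D_j$ of an ample divisor on this quotient is nef and non-zero, and $D_j\cdot\V_i=0$ for $i\ne j$. Hence $D_j\cdot\V_j>0$, and every curve has non-negative coordinates in our basis.

The Mori contractions of $X$ are therefore the quotients by the single families $\V_j$. Their fibres have Picard rank one and carry a beautiful family. We conclude by Theorem \ref{thm-known}(b).
\end{proof}

\subsection{Proof of Theorem \ref{thm-structure}}

\begin{proof}
Set $\nu=n-r+1\ge2$. By Theorem \ref{thm-known}(a), $X$ is Fano. So there are finitely many unsplit families of degree less than $\nu$, and they are beautiful by Lemma \ref{lem-nonfree}. Let $\pi:X\to Z$ be the quotient by all of them.

By induction on the degree, a rational curve of degree less than $\nu$ is numerically a sum of members of these families. This proves (a). Lemma \ref{lem-connected} gives (b).

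Suppose that $Z$ is not a point. It is Fano by \cite[Corollary 2.9]{KMM}. A non-constant morphism $u:\P^1\to Z$ lifts to $X$ by \cite{GHS}. By bend-and-break, a lift $\tilde u$ of minimal degree satisfies $\deg\tilde u^*T_{X/Z}\le0$; see \cite[Lemma 1.7]{JL}. By (a), we get $\deg u^*T_Z\ge\deg\tilde u^*T_X\ge\nu$, which is (c).

Assume now that some Mori contraction of $X$ is not a homogeneous fibration. By (b), $Z$ is not a point. Let $F$ be a fibre of $\pi$. By Lemma \ref{lem-nonfree}, all rational curves in $X$ have degree at least two. So Theorem \ref{thm-known}(d) yields
\[ \rho(F)\le\dim F,\qquad \rho(Z)+\nu-2\le\rho(Z)(\nu-1)\le\dim Z. \]
The classes of contracted curves are spanned by our families, which have members in $F$. Hence $\rho(X)\le\rho(F)+\rho(Z)\le n-\nu+2=r+1$.

Suppose that equality holds. Then $Z\simeq(\P^{\nu-1})^{\rho(Z)}$, and all fibres of $\pi$ are powers of $\P^1$. Since $Z$ is simply connected, $X$ is a fibre product of $\P^1$-bundles over $Z$. A line in a factor of $Z$ has degree $\nu$, and by (a) it has no lift of smaller degree. So each of these $\P^1$-bundles is trivial on all such lines. By Lemma \ref{lem-quotient} on $Z$, its adjoint bundle is trivial. The Lie bracket is then constant, so the $\P^1$-bundle is trivial. Thus $X$ is a product of projective spaces, against our assumption.
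\end{proof}

\section{Results on principal bundles}\label{sec-split}

In this section, $Z$, $m$, $d$ and $E$ are as in Theorem \ref{thm-split}. We set $H=-K_Z/d$ and $V=\ad E$, and we let $g$ be the rank of $V$. Note that $c_1(V)=0$.

\subsection{Cones of rational curves}

Since $d<2\iota(Z)$, every stable map of genus zero and degree $d$ with at most one marked point is a morphism from $\P^1$, birational onto its image. We call these maps \emph{$d$-curves}. For $z\in Z$, let $M_z$ be the projective scheme of pointed $d$-curves sending the marked point to $z$. By \cite[II.1.7]{Kol}, its irreducible components have dimension at least $d-2$.

A \emph{family through $z$} is a normal projective variety $M$ of positive dimension with a finite morphism to $M_z$. It comes with a $\P^1$-bundle $p:R\to M$, a section $\sigma_0\subset R$, and a morphism $u:R\to Z$ such that $u(\sigma_0)=z$.

\begin{lemma}\label{lem-cone}
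For a family $M$ through $z$, the following hold.
\begin{itemize}
\item[(a)] The curves contracted by $u$ are exactly those contained in $\sigma_0$.
\item[(b)] There is a section $\sigma_\infty$ disjoint from $\sigma_0$, and $u^*H=[\sigma_\infty]$ in $H^2(R,\Q)$.
\item[(c)] We have $R\setminus\sigma_\infty=\mathrm{Spec}_M\bigoplus_{j\ge0}L^j$ with zero section $\sigma_0$, where $L$ is an ample line bundle such that $c_1(L)=p_*u^*H^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Only finitely many points of $M$ define a given curve in $Z$. So $u$ is generically finite on the ruled surface over any normalized curve of $M$. By the Hodge index theorem, the curves that it contracts on this surface have negative self-intersection. A ruled surface has at most one such curve, which proves (a).

Choose an ample divisor on $Z$ avoiding $z$. Its pullback is finite and flat over $M$, and it lies in the affine line bundle $R\setminus\sigma_0$. Its fibrewise barycentre is a section $\sigma_\infty$. Both $u^*H$ and $[\sigma_\infty]$ have degree one on the fibres and vanish on $\sigma_0$, so they agree.

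In (c), $L$ is the normal bundle of $\sigma_\infty$. Its class is $u^*H|_{\sigma_\infty}$, which is ample by (a).
\end{proof}

\subsection{A semiample line bundle}

If $V$ splits as $\bigoplus\O(a_i)$ on a $d$-curve $\ell$, set $q(\ell)=\frac12\sum a_i^2$. Only finitely many splitting types occur. Let $q_0$ be the maximum of $q$ over all $d$-curves in $Z$, and set
\[ \gamma=q_0H^2-\ch_2(V)\in H^4(Z,\Q). \]
For $\ell\in M_z$ and $a\in\mathbb Z$, let $V^a(\ell)\subset V_z$ be the fibre of $\bigoplus_{a_i\ge a}\O(a_i)$ at the marked point. This is a decreasing filtration of $V_z$, and it determines the splitting type.

\begin{proposition}\label{prop-theta}
On every family $M$ through $z$, there is a semiample line bundle $\Theta$ with the following properties.
\begin{itemize}
\item[(a)] We have $u^*\gamma=u^*H\cdot p^*c_1(\Theta)$.
\item[(b)] If $\Theta$ is numerically trivial, then $q=q_0$ on $M$ and $V^\bullet(\ell)$ does not depend on $\ell\in M$.
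\item[(c)] If $q=q_0$ and $V^\bullet(\ell)$ is constant on a dense subset of $M$, then $\Theta$ is trivial.
\end{itemize}
\end{proposition}

\begin{proof}
We use Pl\"ucker coordinates, as on the affine Grassmannian. Fix integers $b$ and $K$ such that $0\le a_i+b<K$ for all splitting types. The sheaf
\[ \mathcal A=p_*\big(u^*V\otimes\O_R(b\sigma_\infty)\big) \]
is locally free of rank $g(b+1)$, and it commutes with base change. Trivialize $V$ near $z$. By Lemma \ref{lem-cone}(c), the Taylor expansion along $\sigma_0$ defines a morphism
\[ \mathcal A\longrightarrow\bigoplus_{j=0}^{K-1}V_z\otimes L^j, \]
which is injective on every fibre. A basis of $V_z$ splits the target into line bundles $L^j$. The maximal minors are sections
\[ s_I\in H^0\big(M,(\det\mathcal A)^{-1}\otimes L^{w(I)}\big), \]
where $I$ runs over the sets of $g(b+1)$ summands, and $w(I)$ is the sum of their exponents.

Fix $\ell\in M$, and let $t$ be a linear coordinate on $\ell\setminus\sigma_\infty$. The bundle $\O(a_i+b)$ has a section vanishing to order exactly $j\ge0$ at $t=0$ if and only if $j\le a_i+b$. So the terms of lowest order of the elements of $\mathcal A_\ell\subset V_z[t]/(t^K)$ span the graded subspace
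\[ \mathrm{in}(\ell)=\bigoplus_{j\ge0}V^{j-b}(\ell)\,t^j. \]
Since $\sum a_i=0$, the exponents in a homogeneous basis of $\mathrm{in}(\ell)$ add up to
\[ w(\ell)=\sum_i\binom{a_i+b+1}{2}=q(\ell)+g\binom{b+1}{2}. \]
Take the exterior product of a basis of $\mathcal A_\ell$ lifting such a basis. We find that $s_I(\ell)=0$ for $w(I)<w(\ell)$, and that the $s_I(\ell)$ with $w(I)=w(\ell)$ are the Pl\"ucker coordinates of $\mathrm{in}(\ell)$. In particular, the latter are not all zero.

Set $w_0=q_0+g\binom{b+1}2$ and $\Theta=(\det\mathcal A)^{-1}\otimes L^{w_0}$. Since $w(\ell)\le w_0$ for all $\ell$, the $s_I$ with $w(I)\le w_0$ have no common zero. If $L^e$ is globally generated, then the spaces $s_I^e\cdot H^0(L^{e(w_0-w(I))})$ with $w(I)\le w_0$ generate $\Theta^e$. So $\Theta$ is semiample.

We have $p_*\O_R(b\sigma_\infty)=\bigoplus_{j=0}^bL^j$, and $\ch(V)-g$ starts with $\ch_2(V)$. The Grothendieck--Riemann--Roch formula thus gives
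\[ c_1(\mathcal A)=p_*u^*\ch_2(V)+g\binom{b+1}2c_1(L), \]
that is, $c_1(\Theta)=p_*u^*\gamma$. As $u^*\gamma$ vanishes on $\sigma_0$, it equals $[\sigma_\infty]\cdot p^*p_*u^*\gamma$. This proves (a).

Suppose that $\Theta$ is numerically trivial. The $s_I$ with $w(I)<w_0$ are sections of anti-ample line bundles, so they vanish. Hence $q=q_0$ on $M$. The map $\ell\mapsto\mathrm{in}(\ell)$ is then a morphism defined by sections generating $\Theta$, so it is constant. This proves (b).

Under the assumption of (c), the $s_I$ with $w(I)<w_0$ vanish on a dense subset, hence everywhere. So the $s_I$ with $w(I)=w_0$ generate $\Theta$. They are constant multiples of one of them, and $\Theta$ is trivial.
\end{proof}

\subsection{The curves through a point}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop-point}
Suppose that $q_0>0$, and let $z$ be a point on a $d$-curve $\ell_0$ with $q(\ell_0)=q_0$. Then $V^\bullet(\ell)$ is the same for all $\ell\in M_z$. In particular, $q=q_0$ on $M_z$.
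\end{proposition}

\begin{proof}
Let $u_0:\P^1\to Z$ parametrize $\ell_0$, with $u_0(0)=z$, and set $\delta=h^0(u_0^*V(-1))$. As $q_0>0$, we have $0<\delta\le 2d-m-4$. In particular $d\ge3$, so all components of $M_z$ have positive dimension. By Lemma \ref{lem-cone}(a), each of them sweeps out a subvariety of dimension at least $d-1$. Hence $d\le m+1$.

\smallskip
\noindent\emph{Step 1. There is a subvariety $W\ni z$ with $\codim_ZW\le d-3$, such that $\gamma\cdot H^{e-2}\cdot\Gamma=0$ for every subvariety $\Gamma\subset W$ of dimension $e\ge2$.}

By Grothendieck's theorem, $u_0^*E$ is induced from $\O_{\P^1}(1)$ by a cocharacter. This cocharacter grades the Lie algebra $\mathfrak g$ of $G$. Let $Q$ be the parabolic subgroup with Lie algebra $\mathfrak g_{\ge0}$, and let $Y=E/Q$. The subspaces $\mathfrak g_{\ge a}$ define subbundles $V_Y^a$ of the pullback $V_Y$ of $V$, and $T_{Y/Z}=V_Y/V_Y^0$. The map $u_0$ has a lift $v_0:\P^1\to Y$ such that
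\begin{equation}\label{eq-HN}
v_0^*(V_Y^a/V_Y^{a+1})\ \text{is a sum of copies of }\O(a),\ \text{for every }a.
\end{equation}
The degree of $v_0$ is $d-\delta$. So $v_0$ lies on an irreducible variety, of dimension at least $d-\delta$, of morphisms $v:\P^1\to Y$ with $v(0)=v_0(0)$.

Condition \eqref{eq-HN} is open, and we keep only those $v$ that satisfy it. Then $v^*V_Y^\bullet$ is the Harder--Narasimhan filtration. As $Q$ is the normalizer of $\mathfrak g_{\ge0}$, the map $v$ is determined by its projection to $Z$. This projection is a pointed $d$-curve $\ell$, and $V^\bullet(\ell)=V^\bullet(\ell_0)$ because $v(0)=v_0(0)$. The automorphism group of $(\P^1,0)$ has dimension two. So these curves are dense in a subvariety $S\subset M_z$ with
\[ \dim S\ge d-\delta-2\ge m+2-d\ge1. \]
Apply Proposition \ref{prop-theta} to the normalization of $S$. By (c) and (a), we get $u^*\gamma=0$. So the image $W$ of $u$ has the required vanishing property. By Lemma \ref{lem-cone}(a), $\dim W=\dim S+1\ge m+3-d$.

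\smallskip
\noindent\emph{Step 2. The filtration is constant on each irreducible component of $M_z$.}

Let $M$ be the normalization of a component, with $p:R\to M$ and $u:R\to Z$ as above. Let $\theta:M\to\P^N$ be the morphism defined by a multiple of $\Theta$. By Proposition \ref{prop-theta}(b), it suffices to show that $\theta$ is constant.

Let $\Gamma$ be an irreducible component of $u^{-1}(W)$ that is not contained in $\sigma_0$. Since $Z$ is smooth, its dimension $e$ satisfies
\[ e\ge\dim R-\codim_ZW\ge(d-1)-(d-3)=2. \]
By Lemma \ref{lem-cone}(a), $u$ is generically finite on every subvariety not contained in $\sigma_0$. So Step 1 and Proposition \ref{prop-theta}(a) give
\[ p^*\Theta\cdot(u^*H)^{e-1}\cdot\Gamma=u^*(\gamma\cdot H^{e-2})\cdot\Gamma=0. \]
If $\theta\circ p$ were not constant on $\Gamma$, a general hyperplane would cut out on $\Gamma$ a non-zero divisor with no component in $\sigma_0$, and the left-hand side would be positive. Therefore the set
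\[ \Sigma=\theta\big(p(u^{-1}(W)\setminus\sigma_0)\big) \]
is finite.

Suppose that $\theta$ is not constant. A general hyperplane avoids $\Sigma$. Let $D\subset M$ be an irreducible component of its preimage, and let $W'=u(p^{-1}(D))$. Then $\dim W'=\dim M\ge d-2$, and $W\cap W'=\{z\}$ by the definition of $\Sigma$. But $Z$ is smooth at $z$, so
\[ \dim_z(W\cap W')\ge(d-2)-(d-3)=1. \]
This is a contradiction.

\smallskip
\noindent\emph{Step 3. Different components give the same filtration.}

Let $M$ be as in Step 2. The bundle $u^*V$ has constant splitting type on the fibres of $p$. So it has a filtration by subbundles with graded pieces $p^*\mathcal G_a\otimes\O_R(a\sigma_\infty)$. Restricting to $\sigma_0$ and using Step 2, we see that the bundles $\mathcal G_a$ are trivial. Consequently, for every smooth projective curve $C\to R$ that is not contracted by $u$, this filtration pulls back to the Harder--Narasimhan filtration of $V|_C$. The piece of index $a$ has slope $a\deg(H|_C)$.

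Let $M'$ be the normalization of another component, with universal curve $R'$. Let $\overline R\to Z$ and $\overline R{}'\to Z$ be the finite parts of the Stein factorizations. By Lemma \ref{lem-cone}(a), they are obtained by contracting $\sigma_0$ and $\sigma_0'$ to points $o$ and $o'$. At $(o,o')$, the fibre product $\overline R\times_Z\overline R{}'$ has dimension at least $2(d-1)-m>0$. Let $C$ be the normalization of a curve in it through $(o,o')$, and let $x\in C$ lie over this point. The non-constant map $C\to Z$ lifts to both $R$ and $R'$, and $x$ is sent to $\sigma_0$ and $\sigma_0'$. By uniqueness of the Harder--Narasimhan filtration, the two filtrations of $V|_C$ agree. Taking fibres at $x$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-split}}

We use \cite[Proposition 1.2]{AW}: on a Fano manifold of Picard rank one, a vector bundle that is a sum of copies of $\O(a)$ on every member of an unsplit covering family is a sum of copies of a single line bundle.

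\begin{proof}
We first construct a parabolic subalgebra bundle $V^0\subset V$, with nilradical $V^1$, such that $V^0/V^1$ is trivial and $H^1(Z,V^1)=0$. If $q_0=0$, then $V$ is trivial by \cite{AW}, and we take $V^0=V$ and $V^1=0$.

Suppose that $q_0>0$. As $\rho(Z)=1$, any two points of $Z$ are joined by a chain of $d$-curves \cite[IV.4.14]{Kol}. We apply Proposition \ref{prop-point} repeatedly along such chains. It shows that all $d$-curves have the same splitting type, and that for every $z\in Z$ the filtration $V^\bullet(\ell)$ does not depend on $\ell\in M_z$.

The filtrations thus define a morphism from the reduced space of pointed $d$-curves to a flag bundle of $V$. Its image is closed and maps bijectively onto $Z$, so it is a section by Zariski's main theorem. We obtain subbundles $V^a\subset V$ that restrict to the Harder--Narasimhan filtration on every $d$-curve. By Grothendieck's theorem, $V^0$ is fibrewise parabolic with nilradical $V^1$. By \cite{AW}, each $V^a/V^{a+1}$ is a sum of line bundles, which are trivial for $a=0$ and ample for $a>0$. Kodaira vanishing gives $H^1(Z,V^1)=0$, as wanted.

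Fix $z\in Z$, and a regular semisimple element $h$ of $V_z$ lying in $V_z^0$. By the above, there is a section $s\in H^0(Z,V^0)$ with $s(z)\in h+V_z^1$. The invariant polynomials on $\mathfrak g$ take the same values at $s(z)$ and at $h$. Evaluated on $s$, they are constant because $Z$ is projective. So $s$ takes all its values in one regular semisimple orbit $G/T$, where $T$ is a maximal torus. In other words, $s$ is a reduction of $E$ to $T$. Since $\mathrm{Pic}(Z)=\mathbb Z\,\O_Z(1)$, every $T$-bundle on $Z$ is induced from $\O_Z(1)$ by a cocharacter.
\end{proof}

\begin{remark}\label{rem-sharp}
Consider the projective bundles $\P(T_{\P^m})$ on $\P^m$ with $m\ge2$, and $\P(\mathcal U)$ on $\mathrm{Gr}(2,l)$ with $l\ge4$, where $\mathcal U$ is the tautological bundle. They are not split. On every line, the number $h^0(\ad E(-1))$ equals $m-1$ in the first case and $1$ in the second. In both cases, this is $2d-m-3$.
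\end{remark}

\section{Results on $\bigwedge^rT_X$}

\subsection{Generalities about split bundles}

We keep the notation $F=G/P$, $T$, $\Psi$, $c(\lambda)$ of the introduction, and we set $f=\dim F=|\Psi|$. The torus $T$ acts on $Z\times^\lambda F$ over $Z$. Its fixed locus consists of the sections $Z_w$ given by the points $wP$, for $w$ in the Weyl group. We have
\begin{equation}\label{eq-section}
T_{Z\times^\lambda F}|_{Z_w}\simeq T_Z\oplus\bigoplus_{\alpha\in\Psi}\O_Z\big(-\langle\alpha,w^{-1}\lambda\rangle\big).
\end{equation}

\begin{lemma}\label{lem-roots}
Let $\lambda$ be a dominant cocharacter. Then:
\begin{itemize}
\item[(a)] $\sum_{\alpha>0}\langle\alpha,\lambda\rangle\le f\,c(\lambda)$, where the sum is over all positive roots of $G$;
\item[(b)] $\sum_{\alpha\in\Psi}\max(0,\langle\alpha,\mu\rangle)\le c(\lambda)$ for every Weyl conjugate $\mu$ of $\lambda$.
\end{itemize}
\end{lemma}

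\begin{proof}
The Levi factor of $P$ is reductive, acts faithfully on $F$ and fixes a point. So it acts faithfully on the cotangent space at that point, whose weights are the elements of $\Psi$. Hence every positive root $\beta\notin\Psi$ can be written as $\alpha-\alpha'$ with distinct $\alpha,\alpha'\in\Psi$, and then $\langle\beta,\lambda\rangle\le\langle\alpha,\lambda\rangle$. A given $\alpha$ serves for at most $f-1$ roots $\beta$. Summing gives (a).

If $\mu$ is not dominant, choose a simple root $\beta$ with $\langle\beta,\mu\rangle<0$. The reflection $s_\beta$ permutes those $\alpha\in\Psi$ for which $s_\beta\alpha\in\Psi$. For the other elements of $\Psi$, we have $s_\beta\alpha=\alpha-j\beta$ with $j>0$, and so $\langle\alpha,s_\beta\mu\rangle\ge\langle\alpha,\mu\rangle$. Thus the sum in (b) does not decrease when $\mu$ is replaced by $s_\beta\mu$. After finitely many steps, we reach $\lambda$.
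\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Proposition \ref{prop-converse}]
Set $m=\dim Z$ and $\iota=\iota(Z)$. As $Z$ contains a line, $-K_Z=\O_Z(\iota)$.

By Borel's fixed point theorem on the Chow variety, every curve in $\P(\bigwedge^rT_X)$ is numerically equivalent to a sum of $T$-invariant curves. An invariant curve either lies over a point of $Z$, or is pointwise fixed and lies over some $Z_w$. It is thus enough to check nefness on the fibres of $X\to Z$ and on the sections $Z_w$.

On a fibre, $T_X$ is an extension of a trivial bundle by $T_F$, so it is nef. By \eqref{eq-section} and Lemma \ref{lem-roots}(b), the restriction of $\bigwedge^rT_X$ to $Z_w$ is a sum of bundles
\[ \big(\textstyle\bigwedge^jT_Z\big)(b)\simeq\Omega_Z^{m-j}(\iota+b),\qquad j\ge r-f,\quad b\ge-c(\lambda). \]
By \eqref{eq-main}, we have $\iota+b\ge m-j+1$. Now $\Omega_Z^i(i+1)$ is globally generated for every $i$, being a quotient of the restriction of the corresponding bundle on projective space. So all these summands are nef.
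\end{proof}

\begin{example}
For $2\le r<n$, the variety $(\P^1)^{r-2}\times\P_{\P^{n-r+1}}(1)$ has nef $r$-th exterior power of the tangent bundle, by Proposition \ref{prop-converse}. It has a birational Mori contraction and Picard rank $r$. So the bound in Theorem \ref{thm-structure} is sharp.
\end{example}

\begin{example}\label{ex-cubic}
Let $Z$ be a smooth cubic hypersurface of dimension $r-2\ge3$, and let $X=Z\times Z$. The summands $\bigwedge^iT_Z\boxtimes\bigwedge^jT_Z$ of $\bigwedge^rT_X$ have $i,j\ge2$, so they are nef by Proposition \ref{prop-converse}. Here $n=2r-4$, $\rho(X)=2$, and no Mori contraction of $X$ is a homogeneous fibration. Thus neither (i) nor (ii) holds.
\end{example}

\begin{example}\label{ex-ott}
Let $Q=Q^5$ be the quadric of imaginary octonions of square zero, and let
\[ X_0=\{(x,y)\in Q\times Q\mid xy=0\}. \]
Both Mori contractions of $X_0$ are $\P^2$-bundles, and $T_{X_0}$ is not nef \cite[Section 2]{Kan19}. We claim that $\bigwedge^3T_{X_0}$ is nef.

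The group $G_2$ is transitive on the complement of the diagonal $\Delta\simeq Q$. So $T_{X_0}$ is nef on every curve not contained in $\Delta$. Write $T_{X_0}|_\Delta=T_Q\oplus N$, where $N$ is the relative tangent bundle of one projection. It is a rank two subbundle of $T_{\P^6}|_Q$ with determinant $\O_Q(1)$. So $N(1)\simeq N^*(2)$ is globally generated. The claim follows, since
\[ \textstyle\bigwedge^3T_{X_0}|_\Delta\simeq\bigwedge^3T_Q\ \oplus\ \big(\Omega_Q^3(4)\otimes N(1)\big)\ \oplus\ T_Q(1). \]
\end{example}

\subsection{Proof of Theorem \ref{thm-main} and of its corollaries}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Assume that (i) fails. Let $\pi:X\to Z$ be given by Theorem \ref{thm-structure}, and set $m=\dim Z$, $f=n-m$ and $\nu=n-r+1$. Then $m>0$, and $2\iota(Z)\ge2\nu\ge n+2$.

If $\rho(Z)\ge2$, Theorem \ref{thm-known}(d) gives $X=Z\simeq\P^r\times\P^r$, which satisfies (i). So $\rho(Z)=1$. If $f=0$, then (ii) holds with $F$ a point. From now on, let $f\ge1$.

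By \cite{Mori}, rational curves of some degree $d\le m+1$ dominate $Z$. Since $d<2\iota(Z)$, their families are unsplit, so they cover $Z$. From $\nu\le d\le m+1$, we get $f\le r<\nu$. By Lemmas \ref{lem-nonfree} and \ref{lem-fibre}, every rational curve in a fibre of $\pi$ is free in that fibre. By Theorem \ref{thm-known}(c), the fibres are rational homogeneous.

Rational homogeneous spaces are rigid by Bott's theorem, and $Z$ is simply connected. So all fibres are isomorphic to one space $F=G/P$ with $G=\Aut^0(F)$, and $X=E/P$ for a principal $G$-bundle $E$ on $Z$.

Let us check that Theorem \ref{thm-split} applies. Let $u:\P^1\to Z$ have degree $d$. The bundle $u^*E$ is induced from $\O_{\P^1}(1)$ by a dominant cocharacter $\mu$. Set $c=c(\mu)$. The base point of $G/P$ defines a lift of $u$ to $X$ of degree $d-c$. By Theorem \ref{thm-structure}(a),
\[ \nu+c\le d\le m+1,\qquad\text{and hence}\qquad f+c\le r. \]
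By Lemma \ref{lem-roots}(a),
\[ h^0\big((u^*\ad E)(-1)\big)=\sum_{\alpha>0}\langle\alpha,\mu\rangle\le fc. \]
If $c=0$, there is nothing more to check. If $c\ge1$, then
\[ (f-2)(c-1)\le\left\lfloor\frac{(r-3)^2}4\right\rfloor\le n-2r. \]
Indeed, the left-hand side is non-positive for $f\le2$. Otherwise, it is a product of two non-negative integers whose sum is at most $r-3$. Therefore
\[ fc=(f-2)(c-1)+f+2c-2\le n-2r+f+2c-2=2(\nu+c)-m-4\le2d-m-4. \]
By Theorem \ref{thm-split}, we have $X\simeq Z\times^\lambda F$ for a cocharacter $\lambda$, which we conjugate to be dominant.

Finally, take a rational curve of degree $\iota(Z)$ in $Z$. By \eqref{eq-section} with $w=1$, it has a lift of degree at most $\iota(Z)-c(\lambda)$. Theorem \ref{thm-structure}(a) gives $\iota(Z)-c(\lambda)\ge m+f-r+1$, which is \eqref{eq-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-toric}]
The listed varieties have nef $\bigwedge^rT_X$, by homogeneity or by Proposition \ref{prop-converse}. Conversely, apply Theorem \ref{thm-main}. A smooth projective toric variety whose extremal contractions are all of fibre type is a product of projective spaces \cite{FS}. This settles case (i). In case (ii), the contraction $X\to Z$ is toric. So $Z$ is a projective space and $F$ is toric. By \cite{FS} again, $F$ is a product of projective spaces. The inequality in the statement is then \eqref{eq-main}.
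\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-four}]
Here \eqref{eq-range} reads $n\ge2r$, so $X\simeq Z\times^\lambda F$. Decompose $F$ according to the simple factors of $G$, and let $F_0$ be the product of the factors on which $\lambda$ acts trivially. Then $X\simeq F_0\times(Z\times^\lambda F')$. Set $s=k(Z)+\dim F'+c(\lambda)$. By \eqref{eq-main}, we have $\dim F_0\le r-s$.

By \cite{CMSB,DH}, $Z$ is a projective space if $k(Z)=0$ and a quadric if $k(Z)=1$. If $F'$ is a point, then $Z$ is not homogeneous, and so $s=k(Z)\ge2$.

Otherwise, every factor of $F'$ contributes at least one to $c(\lambda)$, by Lemma \ref{lem-roots}(a), and $\dim F'\le3$. A factor $Q^3$ would contribute at least three, and a factor $\P(T_{\P^2})$ at least two. As $s\le4$, this leaves $F'=\P^1$, $\P^2$, $\P^3$ or $\P^1\times\P^1$. Listing the possible values of $k(Z)$ and $\lambda$ gives the table.
\end{proof}

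\begin{thebibliography}{MOS20}
\small
\bibitem[AW]{AW} M. Andreatta, J. A. Wi\'sniewski, On manifolds whose tangent bundle contains an ample subbundle, \emph{Invent. Math.} 146 (2001).
\bibitem[BV]{BV} W. Barth, A. Van de Ven, A decomposability criterion for algebraic 2-bundles on projective spaces, \emph{Invent. Math.} 25 (1974).
\bibitem[BCT]{BCT} I. Biswas, I. Coand\u a, G. Trautmann, A Babylonian tower theorem for principal bundles over projective spaces, \emph{J. Math. Kyoto Univ.} 49 (2009).
\bibitem[BS]{BS} I. Biswas, J. P. dos Santos, On the vector bundles over rationally connected varieties, \emph{C. R. Math. Acad. Sci. Paris} 347 (2009).
\bibitem[CP91]{CP91} F. Campana, T. Peternell, Projective manifolds whose tangent bundles are numerically effective, \emph{Math. Ann.} 289 (1991).
\bibitem[CP92]{CP92} F. Campana, T. Peternell, On the second exterior power of tangent bundles of threefolds, \emph{Compositio Math.} 83 (1992).
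\bibitem[CMSB]{CMSB} K. Cho, Y. Miyaoka, N. I. Shepherd-Barron, Characterizations of projective space and applications to complex symplectic manifolds, \emph{Adv. Stud. Pure Math.} 35 (2002).
\bibitem[DH]{DH} T. Dedieu, A. H\"oring, Numerical characterisation of quadrics, \emph{Algebr. Geom.} 4 (2017).
\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell, M. Schneider, Compact complex manifolds with numerically effective tangent bundles, \emph{J. Algebraic Geom.} 3 (1994).
\bibitem[FS]{FS} O. Fujino, H. Sato, Smooth projective toric varieties whose nontrivial nef line bundles are big, \emph{Proc. Japan Acad. Ser. A} 85 (2009).
\bibitem[Gac]{Gac} C. Gachet, Positivity of higher exterior powers of the tangent bundle, arXiv:2207.10854.
\bibitem[GHS]{GHS} T. Graber, J. Harris, J. Starr, Families of rationally connected varieties, \emph{J. Amer. Math. Soc.} 16 (2003).
\bibitem[JL]{JL} T. Jiang, J. Li, Homogeneity of convex rationally connected varieties, arXiv:2612.40929.
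\bibitem[Kan19]{Kan19} A. Kanemitsu, Extremal rays and nefness of tangent bundles, arXiv:1605.04680.
\bibitem[Kan22]{Kan22} A. Kanemitsu, Mukai pairs and simple $K$-equivalence, \emph{Math. Z.} 302 (2022).
\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka, S. Mori, Rational connectedness and boundedness of Fano manifolds, \emph{J. Differential Geom.} 36 (1992).
\bibitem[LOY]{LOY} D. Li, W. Ou, X. Yang, On projective varieties with strictly nef tangent bundles, \emph{J. Math. Pures Appl.} 128 (2019).
\bibitem[Mor]{Mori} S. Mori, Projective manifolds with ample tangent bundles, \emph{Ann. of Math.} 110 (1979).
\bibitem[MOS12]{MOS12} R. Mu\~noz, G. Occhetta, L. E. Sol\'a Conde, Uniform vector bundles on Fano manifolds and applications, arXiv:0911.2606.
\bibitem[MOS20]{MOS20} R. Mu\~noz, G. Occhetta, L. E. Sol\'a Conde, On uniform flag bundles on Fano manifolds, arXiv:1610.05930.
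\bibitem[Occ]{Occ} G. Occhetta, A characterization of products of projective spaces, \emph{Canad. Math. Bull.} 49 (2006).
\bibitem[OAI]{OAI} OpenAI, The generalized Mukai conjecture, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem[Sat]{Sat} E. Sato, On the decomposability of infinitely extendable vector bundles on projective spaces and Grassmann varieties, \emph{J. Math. Kyoto Univ.} 17 (1977).
\bibitem[Sch]{Sch} D. Schmitz, On exterior powers of the tangent bundle on toric varieties, preprint, 2018.
\bibitem[SW]{SW} L. E. Sol\'a Conde, J. A. Wi\'sniewski, On manifolds whose tangent bundle is big and 1-ample, \emph{Proc. London Math. Soc.} 89 (2004).
\bibitem[Tyu]{Tyu} A. N. Tyurin, Vector bundles of finite rank over infinite varieties, \emph{Math. USSR Izv.} 10 (1976).
\bibitem[Wat21]{Wat21} K. Watanabe, Positivity of the second exterior power of the tangent bundles, \emph{Adv. Math.} 385 (2021).
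\bibitem[Wat22]{Wat22} K. Watanabe, Positivity of the exterior power of the tangent bundles, arXiv:2208.06735.
\bibitem[Wat23]{Wat23} K. Watanabe, Fano varieties with large pseudoindex and non-free rational curves, arXiv:2309.03438.
\bibitem[Wi\'s]{Wis} J. A. Wi\'sniewski, On a conjecture of Mukai, \emph{Manuscripta Math.} 68 (1990).
\bibitem[Yas]{Yas} K. Yasutake, On the second and third exterior power of tangent bundles of Fano manifolds with birational contractions, arXiv:1403.5304.
\end{thebibliography}

\end{document}
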